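\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spanof}{span}
\newcommand{\bo}{b^{\mathrm o}}
\newcommand{\bc}{b^{\mathrm c}}
\newcommand{\Wo}{W^{\mathrm o}}
\newcommand{\Wc}{W^{\mathrm c}}

\begin{document}
\begin{center}
{\Large\bfseries Sharp rank bounds for bases and circuits in binary matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(M\) be a nonempty simple binary matroid of rank \(r\) with no coloops, having \(b(M)\) bases and \(d(M)\) circuits. Fu recently proved that \(2b(M)\ge(r+1)d(M)\). We determine the optimal bound in every rank \(r\ge20\):
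\[
 3b(M)\ge(3r-1)d(M),
\]
with equality exactly for the parallel connection of a circuit and a triangle. For \(r\ge40\), the binary projective geometry uniquely minimizes \(b(M)/d(M)\) among the remaining matroids. In all ranks, we prove that \(b(M)>(r-2)d(M)\).
\end{abstract}

\section{Introduction}

Write \(b(M)\) for the number of bases of a matroid \(M\), \(d(M)\) for its number of circuits, and \(r(M)\) for its rank. According to Welsh \cite[p.~287]{Welsh1976}, Quirk and Seymour proved \(b(M)\ge d(M)\) for simple graphic matroids. Oxley \cite[Theorem~2.1]{Oxley1983} showed that all simple binary matroids satisfy
\begin{equation}\label{eq:oxley}
 b(M)\ge2d(M),
\end{equation}
and that the inequality is strict unless \(M\) consists of the Fano matroid \(F_7\) and possibly some coloops.

A bound that grows with the rank must exclude coloops. We call a matroid \emph{admissible} if it is nonempty, simple, and binary, and has no coloops. For such matroids, Oxley \cite[Theorem~3.1]{Oxley1983} proved \(b(M)>6(r(M)+1)d(M)/19\) and recorded the conjecture that \(6/19\) can be raised to \(1/2\); see also \cite[Conjecture~15.5.16]{Oxley2011}. Fu \cite[Theorem~1.1]{Fu2026} confirmed this by proving
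\begin{equation}\label{eq:fu}
 2b(M)\ge(r(M)+1)d(M),
\end{equation}
with equality only for \(F_7\). To our knowledge, this is the strongest previous bound.

Although \eqref{eq:fu} is attained in rank three, it loses a factor tending to two as the rank grows. For \(r\ge3\), let \(\Theta_r\) be the parallel connection of an \(r\)-element circuit and a triangle. It has rank \(r\), \(3r-1\) bases, and three circuits. Our main theorem shows that it is extremal.

\begin{theorem}\label{thm:sharp}
Let \(M\) be an admissible matroid of rank \(r\ge20\). Then
\[
 3b(M)\ge(3r-1)d(M),
\]
with equality exactly when \(M\cong\Theta_r\).
\end{theorem}

The next smallest ratio occurs at the opposite extreme of density. Counting ordered independent sets in \(\PG(r-1,2)\) gives, for \(r\ge4\),
\begin{equation}\label{eq:pg}
 \frac{d(\PG(r-1,2))}{b(\PG(r-1,2))}
 =\sum_{k=0}^{r-2}\frac{r!}{(r+1-k)!}\prod_{i=r-k}^{r-1}\frac1{2^r-2^i}
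 >\frac1{r+1}+2^{1-r}.
\end{equation}

\begin{theorem}\label{thm:projective}
Let \(M\not\cong\Theta_r\) be an admissible matroid of rank \(r\ge40\). Then
\[
 \frac{b(M)}{d(M)}\ge\frac{b(\PG(r-1,2))}{d(\PG(r-1,2))},
\]
with equality exactly when \(M\cong\PG(r-1,2)\).
\end{theorem}

In these ranks, Theorem~\ref{thm:projective} gives the optimal bound for simple cosimple binary matroids, and also for \(3\)-connected binary matroids. Our last theorem has no restriction on the rank.

\begin{theorem}\label{thm:all}
Every admissible matroid \(M\) satisfies \(b(M)>(r(M)-2)d(M)\).
\end{theorem}

This improves \eqref{eq:fu} in every rank at least six. The constant \(2\) cannot be replaced by \(1\), because \(\PG(3,2)\) has \(840\) bases and \(308\) circuits.

The first two theorems do require a lower bound on the rank. Replacing one element of \(F_7\) by a series class of size \(r-2\) gives a matroid of rank \(r\) with \(16r-20\) bases and \(14\) circuits. It violates the first bound at \(r=7\) and the second at \(r=16\). We do not claim that the thresholds \(20\) and \(40\) are best possible. For \(4\le r\le19\), we leave the exact minimum of \(b(M)/d(M)\) open; it lies in \((r-2,r-1/3]\).

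Our argument builds on three ideas used in \cite{Fu2026}: counting circuits at the bases where they are fundamental, attaching a folded cube to each circuit of size \(r\), and averaging over single-element deletions. The series reductions go back to \cite{Oxley1983}. The main change is in the weights. Fu divides the weight of a circuit equally among its bases, whereas we divide the weight of a basis equally among its fundamental circuits of a given size. This lets us charge nonspanning circuits of every size to bases lying in no spanning circuit, with an error exponentially small in the rank.

Section~\ref{sec:prelim} contains the counting lemmas. Section~\ref{sec:weights} treats cosimple matroids, and Section~\ref{sec:proofs} handles series classes and proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

After fixing notation, we bound the number of independent sets with a given sum. We then give a lower bound for the number of bases in terms of rank and nullity.

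\subsection{Notation and basic facts}

Undefined terms are as in \cite{Oxley2011}. The nullity of \(M\) is \(\nu(M)=|E(M)|-r(M)\). We identify the elements of a binary matroid with the columns of a fixed representation over \(\GF(2)\), and write \(\sigma_X\) for the sum of a set \(X\) of elements.

For a vector \(v\), let \(i_v(M)\) count the independent sets with sum \(v\). For \(w\in\spanof E(M)\), let \(b_w(M)\) count the \((r(M)-1)\)-element subsets of \(E(M)\) that form a basis of \(\spanof E(M)\) together with \(w\). Thus \(b_0(M)=0\). If \(w\) is an element, then \(b_w(M)\) is the number of bases containing it.

Suppose that \(M\) is admissible and cosimple. Each deletion \(M\backslash e\) is admissible of rank \(r(M)\). Its series classes have size at most two, since lines of \(M^*\) have at most three points. Double counting gives
\begin{equation}\label{eq:deletion-sums}
 \sum_e b(M\backslash e)=\nu(M)b(M),\qquad
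 \sum_e d(M\backslash e)=\nu(M)d(M)+\sum_C(r(M)-|C|),
\end{equation}
where \(C\) ranges over the circuits of \(M\).

Suppose instead that \(M\) is admissible and has a series class \(P\) with at least two elements. In this situation we always write
\begin{equation}\label{eq:series-notation}
 a=|P|,\qquad w=\sigma_P,\qquad K=M\backslash P,\qquad s=r(K)=r(M)+1-a.
\end{equation}
The matroid \(K\) is empty or admissible, has nullity \(\nu(M)-1\), and spans \(w\). A basis of \(M\) omits at most one element of \(P\), and a circuit contains \(P\) or avoids it. Hence
\begin{equation}\label{eq:series}
 b(M)=a\,b(K)+b_w(K),\qquad d(M)=d(K)+i_w(K).
\end{equation}
A triangle can meet \(P\) only if \(a=3\) and \(w=0\), or \(a=2\) and \(w\in E(K)\). In all other cases, contracting one element of \(P\) gives an admissible matroid \(M'\) with
\begin{equation}\label{eq:series-step}
 r(M')=r(M)-1,\qquad b(M)=b(M')+b(K),\qquad d(M)=d(M').
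\end{equation}
Fu \cite[Theorem~1.2]{Fu2026} proved that \(b(M\backslash e)\ge d(M)\) for every element \(e\) of an admissible matroid. Taking \(e\in P\) gives
\begin{equation}\label{eq:fu-deletion}
 b(K)\ge d(M).
\end{equation}

\subsection{Counting independent sets and bases}

The case \(v=w\in E(M)\) of the next lemma is \cite[Lemma~4.2]{Fu2026}, which is traced there to \cite{Oxley1983}.

\begin{lemma}\label{lem:two-vectors}
Let \(M\) be simple and binary, and let \(w\in\spanof E(M)\) be nonzero. Then \(i_v(M)\le b_w(M)\) for every vector \(v\).
\end{lemma}
\begin{proof}
We prove a statement for all binary matroids by induction on \(|E(M)|\). Let \(\mathcal A\) be a family of independent sets with a common sum, no two having symmetric difference of size two. We claim that \(|\mathcal A|\le b_w(M)\). The condition on symmetric differences is automatic when \(M\) is simple.

If every column is \(0\) or \(w\), then \(|\mathcal A|\le1=b_w(M)\). Otherwise, choose a column \(e\notin\{0,w\}\). The image of \(w\) modulo \(e\) is nonzero, and \(b_w(M/e)\) is the number of sets counted by \(b_w(M)\) that contain \(e\). If \(e\) is not a coloop, apply induction separately to the members containing and avoiding \(e\). This gives
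\[
 |\mathcal A|\le b_w(M/e)+b_w(M\backslash e)=b_w(M).
\]
If \(e\) is a coloop, then it belongs to all members of \(\mathcal A\) or to none. Induction applied to \(\{S-e:S\in\mathcal A\}\) gives \(|\mathcal A|\le b_w(M/e)\le b_w(M)\).
\end{proof}

\begin{lemma}\label{lem:sums}
Let \(M\) be admissible and let \(v\) be a vector. Unless \(M\) is a direct sum of two or three triangles,
\[
 (r(M)+1)i_v(M)\le2b(M).
\]
In all cases, \((r(M)+1)(d(M)+i_v(M))\le4b(M)\).
\end{lemma}
\begin{proof}
A direct sum of \(t\) triangles has rank \(2t\), \(3^t\) bases, \(t\) circuits, and \(i_v\le2^t\). The second assertion follows from these values for \(t=2,3\), and otherwise from the first assertion and \eqref{eq:fu}.

We prove the first assertion by induction on \(|E(M)|\). If \(M\) is a circuit, then \(i_v(M)\le2\) and \(b(M)=r(M)+1\). If \(M\) is cosimple, no deletion \(M\backslash e\) is exceptional, since its series classes have size at most two. Every independent set avoids at least \(\nu(M)\) elements, so summing over the deletions proves the bound.

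Otherwise, use \eqref{eq:series-notation}, with \(K\) nonempty, and put \(i=\max_u i_u(K)\). Two sets with equal sums differ by a disjoint union of circuits. The sets counted by \(i_v(M)\) therefore meet \(P\) in at most two ways, and \(i_v(M)\le2i\). It suffices to show that \(b(M)\ge(s+a)i\).

If \(K\) is not exceptional, induction and \eqref{eq:series} give
\[
 b(M)\ge\Bigl(s+a-1+\frac{(a-2)(s-1)}2\Bigr)i+b_w(K).
\]
For \(w\ne0\), apply Lemma~\ref{lem:two-vectors}. For \(w=0\), we have \(a\ge3\), and the first term suffices unless \((a,s)=(3,2)\). In that case \(M\) is a direct sum of two triangles.

Finally, let \(K\) be a direct sum of \(t\in\{2,3\}\) triangles. We need \(a3^t+b_w(K)\ge(2t+a)2^t\). If \(w\ne0\), this follows from \(a\ge2\) and \(b_w(K)\ge2\cdot3^{t-1}\). If \(w=0\), it holds unless \((a,t)=(3,2)\), when \(M\) is a direct sum of three triangles.
\end{proof}

Define
\[
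 c_1=1,\qquad c_2=\frac95,\qquad c_k=\frac1{10}\binom{k+4}4\quad(k\ge3).
\]
The ratios \(c_k/c_{k-1}\) are \(9/5\) for \(k=2\), \(35/18\) for \(k=3\), and \((k+4)/k\) for \(k\ge4\). None exceeds two, so \(c_k\le2^{k-1}\). For \(l\ge3\), telescoping gives
\begin{equation}\label{eq:tails}
 \sum_{k\ge l}\frac1{c_k}=\frac{80}{(l+1)(l+2)(l+3)},\qquad
 \sum_{k\ge l}\frac{k+1}{c_k}=\frac{120}{(l+2)(l+3)}.
\end{equation}

\begin{lemma}\label{lem:nullity}
An admissible matroid \(M\) of rank \(m\) and nullity \(k\) has at least \(c_k(m+1)\) bases.
\end{lemma}
\begin{proof}
We use induction on \(k\). For \(k=1\), the matroid is a circuit. Note that a simple binary matroid has rank at least three if its nullity is at least two, and rank at least four if its nullity is at least five.

If \(M\) is cosimple, \eqref{eq:deletion-sums} gives \(b(M)\ge\frac{m+k}k c_{k-1}(m+1)\). This suffices when \(k\le3\) or \(m\ge4\). The only other case is \(F_7\), which has \(28=4c_4\) bases.

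Otherwise, use \eqref{eq:series-notation}. We have \(s\ge2\), with \(s\ge3\) for \(k\ge3\) and \(s\ge4\) for \(k\ge6\). If \(a\ge3\), then
\[
 \frac{b(M)}{m+1}\ge\frac{a(s+1)}{s+a}c_{k-1}\ge\frac{3(s+1)}{s+3}c_{k-1}\ge c_k.
\]
Let \(a=2\), so \(w\ne0\). Each set counted by \(b_w(K)\) lies in at most \(k\) bases of \(K\). A basis contains exactly one such set if it contains \(w\), and at least two otherwise. Hence \(2b(K)-b_w(K)\le k\,b_w(K)\), and
\[
 b(M)\ge\Bigl(2+\frac2{k+1}\Bigr)b(K)
 \ge\Bigl(2+\frac2{k+1}\Bigr)\frac{s+1}{s+2}\,c_{k-1}(m+1).
\]
By the lower bounds on \(s\), this suffices unless \((k,s)=(4,3)\). In that case \(K\cong M(K_4)\), and \(b(M)\ge\frac{12}5\cdot16>35=5c_4\).
\end{proof}

\section{Weighted circuit bounds}\label{sec:weights}

Throughout this section, \(M\) is a simple cosimple binary matroid of rank \(r\ge6\), represented in \(\GF(2)^r\). For \(0\le k\le r-2\), let \(D_k\) count the circuits of size \(r+1-k\).

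Call a basis \(B\) \emph{closed} if \(\sigma_B\in E(M)\), and \emph{open} otherwise. Let \(\bc\) and \(\bo\) count these two kinds of bases. A closed basis lies in exactly one spanning circuit and an open basis in none, so
\begin{equation}\label{eq:spanning}
 D_0=\frac{\bc}{r+1}.
\end{equation}
The bases at which a circuit \(C\) is fundamental are the sets
\[
 B=(C-z)\cup T,\qquad z\in C,\quad T\text{ a basis of }M/C,
\]
and they satisfy \(\sigma_B=z+\sigma_T\). Let \(d_j(M;B)\) count the \(j\)-element fundamental circuits at \(B\). Define \(\Wo(C)\) as the sum of \(1/d_{|C|}(M;B)\) over the open bases at which \(C\) is fundamental. Define \(\Wc(C)\) in the same way using closed bases. For every \(j\),
\begin{equation}\label{eq:weight-total}
 \sum_{|C|=j}\Wo(C)\le\bo,\qquad \sum_{|C|=j}\Wc(C)\le\bc.
\end{equation}

\subsection{A vertex-boundary estimate}

For a set \(U\) of vertices in a graph, let \(\partial U\) consist of the vertices outside \(U\) with a neighbour in \(U\). We need two classical facts about the cube \(Q_n\). First, a subgraph with \(t\) vertices has average degree at most \(\log_2t\) \cite{Harper1964,Hart1976}. Second, among vertex sets of a given size, \(|\partial U|\) is minimized by an initial segment of the simplicial order, which lists subsets of \(\{1,\ldots,n\}\) by size and then lexicographically \cite{Harper1966}.

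For \(n\ge5\), the second fact implies that
\begin{equation}\label{eq:harper}
 |\partial U|\ge3n-5\qquad\text{whenever }U\subseteq V(Q_n),\quad 3\le|U|\le2^{n-1}.
\end{equation}
Indeed, the initial segment of size \(n+1-u\), where \(0\le u\le n-2\), has boundary of size \(u+\binom n2-\binom u2\). This is concave in \(u\), with endpoint values \(\binom n2\ge3n-5\) and \(3n-5\). A longer segment of size at most \(2^{n-1}\) consists of all sets of size less than \(l\) and a proportion \(\alpha\) of those of size \(l\), where \(2\le l\le n/2\). By double counting, its boundary has size at least \((1-\alpha)\binom nl+\alpha\binom n{l+1}\ge\binom n2\).

Let \(C\) be an \(r\)-element circuit. As in \cite[Section~3.2]{Fu2026}, join two vectors outside \(\spanof C\) when their sum lies in \(C\). The resulting folded cube is \(r\)-regular and has \(Q_{r-1}\) as a spanning subgraph. The cocircuit \(U_C=E(M)-\cl(C)\) is a set of at least three of its vertices.

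\begin{lemma}\label{lem:boundary}
For every \(r\)-element circuit \(C\), we have \(\Wo(C)=|\partial U_C|\). If \(\Wo(C)<3r-8\), then
\[
 |U_C|\ge2^{r-1}-3r\qquad\text{and}\qquad 3\Wo(C)+\Wc(C)\ge2^{r-1}.
\]
\end{lemma}
\begin{proof}
Let \(B=(C-z)\cup\{e\}\), where \(e\in U_C\), and put \(v=\sigma_B=z+e\). The \(r\)-element fundamental circuits at \(B\) correspond to the elements \(f\in B\) with \(v+f\in E(M)\). One such element is \(e\). The others correspond to the neighbours of \(v\) in \(U_C-e\). Thus \(d_r(M;B)\) equals the number of neighbours of \(v\) in \(U_C\).

This is also the number of pairs \((z,e)\in C\times U_C\) with sum \(v\). So each vertex with a neighbour in \(U_C\) contributes total weight one. It follows that
\[
 \Wo(C)=|\partial U_C|,\qquad \Wc(C)=|U_C|-|X|,
\]
where \(X\) is the set of vertices of \(U_C\) with no neighbour in \(U_C\).

Suppose \(|\partial U_C|<3r-8\), and let \(Y\) be the set of vertices outside \(U_C\cup\partial U_C\). Then \(\partial Y\subseteq\partial U_C\). If \(|Y|\ge3\), applying \eqref{eq:harper} in \(Q_{r-1}\) to the smaller of \(U_C\) and \(Y\) gives a contradiction. Hence \(|Y|\le2\), which proves the bound on \(|U_C|\).

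Every vertex of \(X\cup Y\) now has at least \(r-1\) neighbours in \(\partial U_C\). By regularity, \(|X|+|Y|\le2|\partial U_C|\). The last assertion follows because \(2^{r-1}=\Wo(C)+\Wc(C)+|X|+|Y|\).
\end{proof}

\subsection{Weights at a shorter circuit}

Fix a circuit \(C\) of size \(j=r+1-k\), where \(k\ge2\). The contraction \(N=M/\cl(C)\) is loopless and cosimple, has rank \(k\), and has the same bases as \(M/C\). Put \(m=\nu(N)\). Then \(N^*\) is admissible of rank \(m\) and nullity \(k\). In particular, \(m\ge3\).

Define \(x\in[0,j]\) by requiring that \(C\) be fundamental at exactly \(x\,b(N)\) closed bases. It is then fundamental at \((j-x)b(N)\) open bases. When \(x\) is large, the next lemma compensates for the small proportion of open bases. Put
\[
 H(x)=x\max\{1,2^{x-2}/j\}.
\]

\begin{lemma}\label{lem:contraction}
We have \(b(N)\ge(m+1)\max\{c_k,H(x)^{k-1}\}\).
\end{lemma}
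\begin{proof}
The bound involving \(c_k\) is Lemma~\ref{lem:nullity} for \(N^*\). For the other bound, assume \(x>0\).

A \emph{block} is a set of \(k+1\) parallel classes \(P_0,\ldots,P_k\) of \(N\) whose transversals are circuits of \(N\). Any \(k\) of these classes determine the last, so each basis of \(N\) lies in at most one block. If \((C-z)\cup T\) is closed, then \(T\cup\{z+\sigma_T\}\) is a spanning circuit of \(N\), and \(T\) does lie in a block.

For a block, let \(p_i=|P_i|\), ordered so that \(p_0\ge\cdots\ge p_k\). Let \(\pi\) be the product and \(h\) the harmonic mean of these sizes. Let \(\delta\) be the proportion of the \(\pi\) transversals whose sum in \(M\) belongs to \(C\). The block contains \((k+1)\pi/h\) bases \(T\) of \(N\), and these give \((k+1)\delta\pi\) closed bases \((C-z)\cup T\). We can therefore fix a block with \(\delta h\ge x\).

We first show that \(h\ge H(x)\). Certainly \(h\ge x\). By averaging, we can choose one element from each of \(P_2,\ldots,P_k\), with sum \(t\), so that at least \(\delta p_0p_1\) pairs \((e,f)\in P_0\times P_1\) satisfy \(e+f\in t+C\). These pairs form a graph on \(P_0\cup P_1\) with average degree at least
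\[
 \frac{2\delta p_0p_1}{p_0+p_1}\ge\delta h\ge x.
\]
Fix \(z_0\in C\). Since \(t\notin\spanof C\), the vectors \(t+z\), for \(z\in C-z_0\), are linearly independent. Removing the matching of pairs with sum \(t+z_0\) thus leaves a subgraph of a cube. Hence \(x\le1+\log_2(2p_0)\). Every vertex of \(P_1\) has degree at most \(j\), so \(\delta p_0\le j\). Consequently,
\[
 h\ge x/\delta\ge xp_0/j\ge x2^{x-2}/j.
\]

It remains to prove \(b(N)\ge|E(N)|h^{k-1}\). Put \(p=\sum_ip_i\) and \(q=\sum_i1/p_i=(k+1)/h\). Maclaurin's inequality for the numbers \(1/p_i\) gives \(p/\pi\le(k+1)h^{-k}\), that is,
\[
 \pi q/p\ge h^{k-1}.
\]
The \(p\) elements of the block support \(\pi q\) bases. Now let \(y\) be an element of \(N\) outside the block. In \(N\), it is the sum of the vectors representing the classes \(P_i\) with \(i\in I\), for a nonempty proper subset \(I\) of \(\{0,\ldots,k\}\). Omit one class indexed by \(I\) and one not indexed by \(I\). Any transversal of the remaining classes forms a basis with \(y\). This gives \(\pi q'q''\) bases, where \(q'=\sum_{i\in I}1/p_i\) and \(q''=q-q'\). Since
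\[
 \frac q{q'q''}=\frac1{q'}+\frac1{q''}\le p,
\]
each such \(y\) supplies at least \(\pi q/p\) further bases. Therefore \(b(N)\ge|E(N)|\pi q/p\), as required.
\end{proof}

\begin{lemma}\label{lem:weights}
We have
\[
 \Wc(C)\ge\frac{b(N)}{m+1}\,x,\qquad \Wo(C)\ge\frac{b(N)}{m+1}\,(j-x).
\]
If \(j\ge2k+3\), then also
\[
 \Wo(C)\ge\frac{b(N)}{m+1}\cdot\frac{4(j-x)^2}{j-x+3k+3}.
\]
\end{lemma}
\begin{proof}
Let \(B=(C-z)\cup T\). By simplicity, \(z\) is the only element of \(\cl(C)-B\) whose fundamental circuit has size \(j\). There are \(m\) elements outside \(\cl(C)\cup B\). Hence \(d_j(M;B)\le m+1\), proving the first two bounds.

Suppose \(j\ge2k+3\), and fix \(T\) and \(y\in E(N)-T\). Write \(y=\sigma_S+\sigma_A\), where \(S\subseteq T\) is unique and \(A\subseteq C\) is unique up to complementation. Given \(z\), choose \(A\) to contain \(z\). The fundamental circuit of \(y\) at \(B\) is then \(\{y\}\cup S\cup(C-A)\). It has size \(j\) exactly when \(|A|=|S|+1\). As \(|S|+1\le k+1<j/2\), at most one of the two complementary sets has this size. So \(y\) contributes to \(d_j(M;B)\) for at most \(k+1\) choices of \(z\).

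Put \(u=j-x\). The sum of \(d_j(M;B)\) over the \(u\,b(N)\) open bases under consideration is at most \((u+(k+1)m)b(N)\). By the Cauchy--Schwarz inequality,
\[
 \Wo(C)\ge\frac{u^2b(N)}{u+(k+1)m}.
\]
For \(u\ge k+1\), the assertion follows from
\[
 (m+1)(u+3k+3)-4(u+(k+1)m)=(m-3)(u-k-1)\ge0.
\]
For \(u<k+1\), it follows from the linear bound already proved.
\end{proof}

Set \(\lambda_1=1/(3r-8)\) and \(\mu_1=2^{1-r}\). For \(2\le k\le r-2\) and \(j=r+1-k\), set
\[
 \lambda_k=
 \begin{cases}
 \dfrac{j+3k+1}{4c_k(j-2)^2},&j\ge\max\{11,2k+3\},\\[3mm]
 \dfrac1{c_k(j-2)},&\text{otherwise},
 \end{cases}
 \qquad
 \mu_k=\frac1{j\max\{j,2^{j-2}\}^{k-1}}.
\]
In both cases, \(\lambda_k\le1/(c_k(j-2))\).

\begin{proposition}\label{prop:levels}
For \(1\le k\le r-2\), we have \(D_k\le\lambda_k\bo+\mu_k\bc\).
\end{proposition}
\begin{proof}
By \eqref{eq:weight-total}, it suffices to show that every circuit \(C\) of size \(j=r+1-k\) satisfies
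\begin{equation}\label{eq:charge}
 \lambda_k\Wo(C)+\mu_k\Wc(C)\ge1.
\end{equation}
For \(k=1\), this follows from Lemma~\ref{lem:boundary}, since \(\lambda_1\ge3\mu_1\).

Let \(k\ge2\). We combine Lemmas~\ref{lem:contraction} and~\ref{lem:weights}. If \(x\le2\), the bound \(b(N)\ge(m+1)c_k\) gives \(\lambda_k\Wo(C)\ge1\). Assume \(x\ge2\), so that \(H(x)^{k-1}\ge c_kH(x)/2\). The function \(H\) is log-concave on each side of \(x_0=2+\log_2j\). Recall that a positive log-concave function on a closed interval attains its minimum at an endpoint.

\emph{The case \(j<\max\{11,2k+3\}\).}
The left side of \eqref{eq:charge} is at least
\[
 F(x)=H(x)^{k-1}\Bigl(\frac{j-x}{c_k(j-2)}+\mu_kx\Bigr).
\]
We have \(F(2)\ge1\) and \(F(j)=1\). It remains to check \(F(x_0)\) when \(x_0<j\), that is, when \(j\ge5\).

For \(j\ge7\), we have \(2\le x_0\le j-2\), so \(F(x_0)\ge x_0(j-x_0)/(2(j-2))\ge1\). For \(j\in\{5,6\}\) and \(k\ge3\), use \(x_0^{k-1}/c_k\ge x_0^2/c_3>5\) and \((j-x_0)/(j-2)>1/5\). For \(k=2\), the two terms of \(F(x_0)\) exceed \(0.542\) and \(0.466\) when \(j=5\), and exceed \(0.90\) and \(0.21\) when \(j=6\).

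\emph{The case \(j\ge\max\{11,2k+3\}\).}
For \(2\le x\le j-2\), the last bound in Lemma~\ref{lem:weights} gives
\[
 \lambda_k\Wo(C)\ge\frac{H(x)}2\Bigl(\frac{j-x}{j-2}\Bigr)^2.
\]
At \(x=2\), \(x_0\), and \(j-2\), the right side equals
\[
 1,\qquad \frac{x_0}2\Bigl(1-\frac{\log_2j}{j-2}\Bigr)^2,\qquad \frac{2^{j-3}}{j(j-2)},
\]
respectively. The last two expressions increase for \(j\ge11\) and exceed one at \(j=11\).

For \(j-2\le x\le j\), the left side of \eqref{eq:charge} is at least
\[
 H(x)^{k-1}\Bigl(\frac{j-x}{4c_k(j-2)}+\mu_kx\Bigr).
\]
This is log-concave on the interval. It is at least \(2^{j-6}/j>1\) at \(j-2\), and equals one at \(j\).
\end{proof}

The coefficients of \(\bc\) are small:
\begin{equation}\label{eq:mu}
 \sum_{k=2}^{r-2}\mu_k\le\frac{2^{3-r}}{r-1}+(r-5)4^{3-r}+3^{2-r}<2^{1-r}\qquad(r\ge9).
\end{equation}
The first and last terms come from \(j=r-1\) and \(j=3\). For the other sizes, use \((j-2)(k-1)\ge2(r-4)\). After multiplication by \(2^{r-1}\), the middle expression decreases with \(r\) and is less than \(0.87\) at \(r=9\).

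\subsection{The joint bounds}

We now add the bounds for the different circuit sizes. The hypothesis of the next proposition will follow from \eqref{eq:deletion-sums} in a minimal counterexample.

\begin{proposition}\label{prop:joint}
Suppose that the average size of a circuit of \(M\) is at least \(r\).
\begin{enumerate}
\item[\(\mathrm{(i)}\)] If \(6\le r\le19\), then \(b(M)>(r-2)d(M)\).
\item[\(\mathrm{(ii)}\)] If \(r\ge20\), then \(b(M)>(r-1/3)d(M)\).
\end{enumerate}
\end{proposition}
\begin{proof}
The hypothesis says that \(\sum_{k\ge0}(k-1)D_k\le0\). For \(\theta\ge0\), put \(\omega_k=\max\{0,1-(k-1)\theta\}\). By \eqref{eq:spanning} and Proposition~\ref{prop:levels},
\[
 d(M)\le\sum_{k=0}^{r-2}\omega_kD_k\le L\bo+R\bc,
\]
where
\[
 L=\sum_{k=1}^{r-2}\omega_k\lambda_k,\qquad
 R=\frac{1+\theta}{r+1}+\sum_{k=1}^{r-2}\omega_k\mu_k.
\]

For \(\mathrm{(i)}\), the following table gives a choice of \(\theta\) and the resulting upper bounds.
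\[
\begin{array}{c|ccccc}
 r&6,7&8,9&10,11&12,13&14,\ldots,19\\ \hline
 \theta&2/5&1/3&3/10&1/4&1/6\\
 (r-2)L&0.959&0.963&0.984&0.819&0.826\\
 (r-2)R&0.998&0.989&0.993&0.988&0.992
\end{array}
\]
Each sum has at most six nonzero terms. Since \((r-2)\lambda_k\) decreases with \(r\), the row for \(L\) needs checking only at the smallest rank in each column. The row for \(R\) follows by substitution for \(r\le8\), and from \(R\le(1+\theta)/(r+1)+2^{2-r}\) for \(r\ge9\). All the bounds are less than one, which proves \(\mathrm{(i)}\).

For \(\mathrm{(ii)}\), put \(\beta=r-1/3\) and \(\theta=13/(10\beta)\). By \eqref{eq:mu},
\[
 \beta R\le1-\frac1{30(r+1)}+\beta2^{2-r}<1.
\]
Writing \(y=r-1-k\), we have \(\beta\omega_k\le\max\{0,y+2-3k/10\}\). Thus \(\beta\omega_k\lambda_k\le1/c_k\) for \(k\ge7\), while
\[
 \beta\omega_k\lambda_k\le\frac1{4c_k}\Bigl(1+\frac{3k+3}y\Bigr)\Bigl(1+\frac{20-3k}{10y}\Bigr)\qquad(2\le k\le6).
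\]
These bounds and \(\beta\lambda_1\) decrease with \(r\). When \(r=20\), we also have \(\omega_k=0\) for \(k\ge17\). Using \eqref{eq:tails} for the last column, we obtain the following upper bounds on the contributions to \(\beta L\).
\[
\begin{array}{c|ccccccc}
 k&1&2&3&4&5&6&\ge7\\ \hline
 r=20&0.3783&0.2300&0.1336&0.0753&0.0470&0.0317&0.0995\\
 r\ge21&0.3758&0.2246&0.1298&0.0727&0.0452&0.0302&0.1112
\end{array}
\]
The rows sum to \(0.9954\) and \(0.9895\). Hence \(\beta L<1\), proving \(\mathrm{(ii)}\).
\end{proof}

In higher rank, no assumption on the average circuit size is needed.

\begin{proposition}\label{prop:dense}
If \(r\ge40\) and \(M\not\cong\PG(r-1,2)\), then
\[
 \frac{d(M)}{b(M)}<\frac1{r+1}+2^{1-r}.
\]
\end{proposition}
\begin{proof}
We first check that
\begin{equation}\label{eq:lambda}
 (r+1)\sum_{k=1}^{r-2}\lambda_k<1.
\end{equation}
The first ten terms on the left decrease with \(r\). At \(r=40\), they are at most
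\[
 0.367,\ 0.192,\ 0.109,\ 0.060,\ 0.037,\ 0.025,\ 0.017,\ 0.013,\ 0.010,\ 0.008,
\]
with sum \(0.838\). The other terms total at most
\[
 \sum_{k=11}^{r-2}\frac1{c_k}+\sum_{k=11}^{r-2}\frac{k+2}{c_k}\cdot\frac1{r-1-k}.
\]
The two factors in the second sum are oppositely ordered, and the mean of \(1,1/2,\ldots,1/(r-12)\) is less than \(0.141\). Chebyshev's sum inequality and \eqref{eq:tails} bound the display by \(0.037+0.696\cdot0.141<0.136\). This proves \eqref{eq:lambda}.

If every \(r\)-element circuit has \(\Wo(C)\ge3r-8\), then \(D_1\le\lambda_1\bo\). The conclusion follows from \eqref{eq:spanning}, Proposition~\ref{prop:levels} for \(k\ge2\), \eqref{eq:mu}, and \eqref{eq:lambda}.

Otherwise, Lemma~\ref{lem:boundary} shows that \(E(M)\) contains all but at most \(3r\) vectors outside some linear hyperplane. Every cocircuit therefore has at least \(2^{r-2}-3r\ge2^{r-3}\) elements. If \(I_i\) counts the independent \(i\)-element sets, then \(2^{r-3}I_{i-1}\le rI_i\) for \(1\le i\le r\). Also \(3D_k\le I_{r-k}\), since a circuit \(C\) is determined by any of its subsets \(C-z\). Thus
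\[
 \sum_{k\ge2}D_k\le\varepsilon b(M),\qquad\text{where }\varepsilon=r^24^{3-r}.
\]
If the conclusion fails, then
\begin{equation}\label{eq:many}
 D_1\ge\frac{\bo}{r+1}+(\mu_1-\varepsilon)b(M).
\end{equation}
Compare this with \(D_1\le\lambda_1\bo+\mu_1b(M)\). Since \(1/(r+1)-\lambda_1\ge1/(2r)\), we get \(\bo\le2r\varepsilon b(M)\).

Choose a nonzero vector \(v\notin E(M)\). By Lemma~\ref{lem:boundary} and \eqref{eq:weight-total}, at most \(\bo\) of the \(r\)-element circuits have \(\partial U_C\ne\varnothing\). For each of the others, connectedness forces \(U_C\) to be the whole folded cube. Such a circuit spans \(v\) and is fundamental at \(r2^{r-1}\) bases. For a fixed basis \(B\), at most \(r-1\) of the sets \(B-e\) span \(v\). Hence
\[
 D_1\le\bo+\Bigl(1-\frac1r\Bigr)\mu_1b(M).
\]
Together with \eqref{eq:many}, this gives \(\mu_1/r\le(2r+1)\varepsilon\). Equivalently, \(2^{r-5}\le(2r+1)r^3\), which is false for \(r\ge40\).
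\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the most delicate series reduction, in which a series pair lies in a triangle. We then prove Theorem~\ref{thm:all} and use it to treat all matroids of large rank with a series pair.

\subsection{A series pair in a triangle}

Use \eqref{eq:series-notation}, and suppose that \(a=2\) and \(w\in E(K)\). Put
\[
 N=K/w=M/(P\cup\{w\}).
\]
This matroid has rank \(s-1\), has neither loops nor coloops, and satisfies \(b(M)=2b(K)+b(N)\). Its nontrivial parallel classes are pairs \(\{e,e+w\}\). Let \(N_0\) be the simple matroid obtained by deleting all elements of these pairs, and put \(q=d(N_0)\).

\begin{lemma}\label{lem:triangle}
We have \(2d(M)\le3d(K)+q+3\). If \(N\) is simple, then \(2d(M)\le3d(K)+q+2\).
\end{lemma}
\begin{proof}
Let \(\tau\) be the number of parallel pairs of \(N\), and let \(d_w\) count the circuits of \(K\) containing \(w\). Deleting \(w\) from such a circuit gives a circuit of \(N\). Exactly \(\tau\) of the resulting circuits are parallel pairs, and at most \(q\) lie in \(N_0\).

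To count the rest, group the circuits of \(N\) of size at least three according to the parallel classes they meet. In a group meeting a parallel pair, exchanging the two members of that pair changes the sum in \(K\) by \(w\). Thus half of the group has sum \(w\) and half has sum zero. The latter sets are circuits of \(K\backslash w\), none containing both members of a pair. The unions of two pairs are \(\binom\tau2\) further circuits of \(K\backslash w\). Therefore
\[
 d_w\le\tau+q+d(K)-d_w-\binom\tau2.
\]
By \eqref{eq:series}, \(d(M)=d(K)+d_w+1\). Both bounds follow, since \(\tau-\binom\tau2\) is at most one and vanishes for \(\tau=0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let \(M\) be a counterexample with as few elements as possible, and put \(r=r(M)\). By \eqref{eq:fu} and its equality case, \(r\ge6\).

\emph{Cosimple matroids.}
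Sum the strict inequalities for the deletions \(M\backslash e\). Since \(b(M)\le(r-2)d(M)\), the identities \eqref{eq:deletion-sums} give \(\sum_C(r-|C|)<0\). Proposition~\ref{prop:joint} now gives a contradiction. We may therefore use \eqref{eq:series-notation}.

\emph{No triangle meets \(P\).}
Minimality, \eqref{eq:series-step}, and \eqref{eq:fu-deletion} give \(b(M)>(r-3)d(M)+d(M)\), a contradiction.

\emph{The class \(P\) is a triangle.}
Here \(w=0\). By \eqref{eq:fu} and \(b(K)\ge s+1\),
\[
 d(M)=d(K)+1\le\frac{3b(K)}{s+1}=\frac{b(M)}{r-1},
\]
again a contradiction.

\emph{The class \(P\) is a pair in a triangle.}
Now \(s=r-1\ge5\). Since \(\Theta_r\) is not a counterexample, \(K\) is not a circuit. Some circuit of \(K\) therefore avoids \(w\), and \(d(M)\le2d(K)\). By minimality, \(b(K)\ge(s-2)d(K)+1\). Lemma~\ref{lem:triangle} gives
\[
 (r-2)d(M)=(s-5)d(M)+4d(M)\le2(s-2)d(K)+2q+6\le2b(K)+2q+4.
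\]
The last constant improves to \(2\) if \(N\) is simple. So it suffices to prove \(b(N)\ge2q+3\) when \(N\) is simple, and \(b(N)\ge2q+5\) otherwise.

If \(N\) is simple, it is admissible of rank at least four, with \(q\) circuits. For \(q\ge4\), use \(b(N)>5q/2\), from \eqref{eq:fu}. Lemma~\ref{lem:nullity} gives \(b(N)\ge5\) for \(q=1\) and \(b(N)\ge9\) for \(q\in\{2,3\}\).

Otherwise, choose \(f\) in a parallel pair of \(N\). The bases of \(N_0\) extend to distinct bases of \(N\backslash f\), so \(b(N)\ge b(N_0)+b(N/f)\). The matroid \(N/f\) has rank at least three and no coloops, and hence has at least four bases. By \eqref{eq:oxley}, we are done unless \(b(N_0)=2q\) and \(N_0\) has a Fano restriction. In that case \(f\) is outside the span of this restriction, because no element of \(N_0\) is parallel to \(f\). Then \(b(N/f)\ge28\), which also suffices.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:projective}}

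\begin{proposition}\label{prop:series}
Let \(M\not\cong\Theta_r\) be an admissible matroid of rank \(r\ge20\) that is not cosimple. Then \(b(M)\ge(r+1)d(M)\).
\end{proposition}
\begin{proof}
Use \eqref{eq:series-notation} with \(P\) a largest series class. We distinguish cases according to \(s\).

\emph{The case \(s\le2\).}
If \(K\) is empty, then \(M\) is a circuit and equality holds. Otherwise \(K\) is a triangle. Since \(M\not\cong\Theta_r\), we have \(w=0\). Thus \(b(M)=3(r-1)\) and \(d(M)=2\).

\emph{The case \(s=3\).}
The possibilities for \(K\) are as follows.
\[
\begin{array}{c|cccc}
 K&U_{3,4}&M(K_4-e)&M(K_4)&F_7\\ \hline
 b(K)&4&8&16&28\\
 d(K)&1&3&7&14\\
 \max_v i_v(K)&2&4&7&8
\end{array}
\]
If \(w=0\), then \(b(M)/d(M)=(r-2)b(K)/(d(K)+1)\ge28(r-2)/15>r+1\). If \(w\ne0\), Lemma~\ref{lem:two-vectors} and \eqref{eq:series} give
\[
 b(M)-(r+1)d(M)\ge(r-2)b(K)-(r+1)d(K)-r\,i_w(K).
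\]
In the four cases, this is at least \(r-9\), \(r-19\), \(2r-39\), and \(6r-70\), respectively.

\emph{The case \(4\le s\le12\).}
By Lemma~\ref{lem:sums} and \eqref{eq:series},
\[
 \frac{b(M)}{d(M)}\ge\frac{(r+1-s)(s+1)}4\ge r+1.
\]
The last inequality holds because \(21(s-3)\ge s(s+1)\) in this range.

\emph{The case \(s\ge13\).}
Theorem~\ref{thm:all} and Lemma~\ref{lem:sums} give
\[
 d(M)\le\Bigl(\frac1{s-2}+\frac2{s+1}\Bigr)b(K)\le\frac{b(K)}4.
\]
If no triangle meets \(P\), then \eqref{eq:series-step} and Theorem~\ref{thm:all} yield \(b(M)\ge(r-3)d(M)+4d(M)\). If \(P\) is a triangle, then \(d(M)\le2d(K)\), and
\[
 b(M)/d(M)\ge3(s-2)/2\ge s+3=r+1.
\]

It remains to consider \(a=2\) and \(w\in E(K)\). Take \(N\) and \(q\) as in Lemma~\ref{lem:triangle}, and put \(t=r(N)=r-2\). We claim that
\begin{equation}\label{eq:two-bounds}
 b(N)\ge(t-2)q,\qquad b(N)\ge t^2/2.
\end{equation}
For the first bound, assume \(q>0\), and let \(l\) count the coloops of the simplification of \(N\). Each represents a parallel pair, since \(N\) has no coloops. Applying \eqref{eq:oxley} and Theorem~\ref{thm:all} after deleting these coloops gives
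\[
 b(N)\ge2^l\max\{2,t-l-2\}\,q\ge(t-2)q.
\]
For the second bound, every series pair of the contraction \(N\) is a series pair of \(M\). These pairs are disjoint by the choice of \(P\). Fix a basis \(B\) of \(N\). If \(X\subseteq B\) has at most two elements and is not a series pair, then \(B-X\) extends to a basis avoiding \(X\). This produces at least \(1+t+\binom t2-t/2>t^2/2\) distinct bases, proving \eqref{eq:two-bounds}.

Finally, Lemma~\ref{lem:triangle}, Theorem~\ref{thm:all}, and \eqref{eq:two-bounds} give
\[
 (r+1)d(M)\le\frac{3(r+1)}{2(r-3)}b(K)+\Bigl(\frac{r+1}{2(r-4)}+\frac{3(r+1)}{(r-2)^2}\Bigr)b(N).
\]
For \(r\ge20\), the right side is at most \(2b(K)+b(N)=b(M)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Equality holds for \(\Theta_r\). Suppose that some other admissible matroid \(M\) of rank \(r\) satisfies \(b(M)\le(r-1/3)d(M)\), and choose one with fewest elements. By Proposition~\ref{prop:series}, it is cosimple.

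No deletion \(M\backslash e\) is isomorphic to \(\Theta_r\), which has a series class of size \(r-1\). Hence \(b(M\backslash e)>(r-1/3)d(M\backslash e)\) for every \(e\). By \eqref{eq:deletion-sums}, the average circuit size of \(M\) exceeds \(r\). This contradicts Proposition~\ref{prop:joint}\(\mathrm{(ii)}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Suppose \(M\not\cong\PG(r-1,2)\). Apply Proposition~\ref{prop:dense} if \(M\) is cosimple, and Proposition~\ref{prop:series} otherwise. In both cases, \(d(M)/b(M)<1/(r+1)+2^{1-r}\). By \eqref{eq:pg}, this is strictly smaller than the corresponding ratio for \(\PG(r-1,2)\).
\end{proof}

\begin{thebibliography}{9}
\bibitem{Fu2026}
H.~Fu, A rank bound for bases and circuits in binary matroids, arXiv:2610.11829 (2026).

\bibitem{Harper1964}
L.~H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

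\bibitem{Harper1966}
L.~H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{Hart1976}
S.~Hart, A note on the edges of the \(n\)-cube, \emph{Discrete Math.} 14 (1976), 157--163.

\bibitem{Oxley1983}
J.~G. Oxley, On the numbers of bases and circuits in simple binary matroids, \emph{European J. Combin.} 4 (1983), 169--178.

\bibitem{Oxley2011}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, Oxford, 2011.

\bibitem{Welsh1976}
D.~J.~A. Welsh, \emph{Matroid Theory}, Academic Press, London, 1976.
\end{thebibliography}

\end{document}
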